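\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{summ}[thm]{Summary}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
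\newcommand{\hG}{\widehat G}
\newcommand{\hN}{\widehat N}
\newcommand{\ov}{\overline}

\title{Picture groups of finite type are residually torsion-free nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 20E26; 20F14}

\begin{document}

\begin{abstract}
Every $\tau$-tilting finite algebra has a finitely presented picture group. We embed this group in an algebra of noncommutative power series which has an explicit monomial basis. It follows that picture groups are residually torsion-free nilpotent, hence residually finite and bi-orderable. We also prove that they are poly-free.

For simply laced Dynkin quivers we compute the rational lower central series of the picture group and decide exactly when two such groups are isomorphic. We disprove the conjecture that quantum dilogarithms give a faithful representation: it fails for every connected such quiver with at least three vertices.
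\end{abstract}

\maketitle

\section*{Introduction}

Let $\Lambda$ be a finite dimensional algebra over a field. We assume that $\Lambda$ is $\tau$-tilting finite, which means that it has only finitely many bricks. The picture group $G(\Lambda)$ has one generator $x_S$ for each brick $S$ and one relation for each pair of hom-orthogonal bricks (Definition \ref{def:G}). Igusa, Todorov and Weyman \cite{ITW} introduced it for hereditary algebras of finite type and computed its cohomology in type $A_n$. Hanson and Igusa \cite{HI} extended the definition to the present setting and identified $G(\Lambda)$ with the fundamental group of the $\tau$-cluster morphism category. Its positive words encode maximal green sequences \cite{IT2}, \cite{Bo}.

From the start, these groups have been studied through maps to nilpotent and pronilpotent groups. The picture group of a simply laced Dynkin quiver maps to the unipotent group of the same type \cite{ITW}. It also has a representation by quantum dilogarithms, and Hanson and Igusa record the conjecture that this representation is faithful \cite[Introduction]{HI}. For general algebras, B{\o}rve \cite{Bo} and Treffinger \cite{Tr} have recently used pronilpotent representations to show, among other things, that the generators are distinct. These works leave open whether nilpotent quotients detect every element of a picture group.

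We prove that they do. Our main result (Theorem \ref{thm:main}) is the following, for every $\tau$-tilting finite algebra $\Lambda$.
\begin{enumerate}
\item The substitution $x_S\mapsto 1+X_S$ embeds $G(\Lambda)$ in a complete algebra $R$ with an explicit monomial basis. In particular, \emph{$G(\Lambda)$ is residually torsion-free nilpotent.}
\item $G(\Lambda)$ has a series of normal subgroups with free quotients, one for each brick.
\item The picture group of each wide subcategory embeds in $G(\Lambda)$, and its image is separable by nilpotent quotients.
\end{enumerate}
Statement (1) is the analogue of the theorems of Magnus for free groups \cite{Ma}, Falk and Randell for pure braid groups \cite{FR}, and Duchamp and Krob for right-angled Artin groups \cite{DK2}.

Section \ref{sec5} treats simply laced Dynkin quivers. It is reported in \cite{ITW}, on the basis of a computer calculation, that the picture group depends on the orientation. We show that the group determines the quiver up to replacing components by their opposites (Theorem \ref{thm:iso}). We also show that the quantum dilogarithm representation has a kernel whenever some component has at least three vertices (Theorem \ref{thm:dilog}). The same holds for the Hall algebra representation. So these representations cannot be used to prove (1).

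For example, take the quiver $1\leftarrow2\leftarrow3$, and write $(g,h)=h^{-1}ghg^{-1}$. The picture group has generators $a,b,c,x,y,z$ and relations
\[
(a,b)=x,\quad (b,c)=y,\quad (a,y)=z,\quad (x,c)=z,\quad (a,c)=1,\quad (b,z)=1 .
\]
The normal closure of $z$ is free, with one basis element for each coset of $\langle b\rangle$ in the quotient group. The elements $a,x,z$ generate a free group of rank three. However, their quantum dilogarithms satisfy $((a,z),x)=1$.

The proof has three steps. In Section \ref{sec2} we give the brick $S$ the weight $\ell(S)^2$, where $\ell$ is length. This turns the leading term of every relation into a commutator, and wide subcategories of rank three supply the Jacobi identities. So $R$ is a flat deformation of a partially commutative algebra. The use of weights and leading terms follows Labute \cite{La} and Anick \cite{An}, and the flatness argument is a form of the diamond lemma \cite{Be}. In Section \ref{sec3} we show that killing a longest brick has a free kernel in the completed group. This rests on the elimination theorem of \cite{DK1}. In Section \ref{sec4} we show that the kernel in the discrete group is free as well, with a basis of Cohen--Lyndon type \cite{CL}, and we compare the two kernels. The comparison needs certain double cosets to be separable, and this is proved in the same induction.

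HNN decompositions of picture groups were used by Igusa and Todorov \cite{IT1} in the hereditary case. Their argument uses an ordering of the bricks compatible with $\Hom$ and $\Ext$, which does not exist in general. Here the leading terms take its place.

\section{Picture group $G(\Lambda)$}\label{sec1}

We recall the presentation of the picture group in terms of torsion classes. Then we introduce the smaller groups on which we will do induction.

\subsection{Notation}

Throughout, $\Lambda$ is a $\tau$-tilting finite algebra over a field $K$. A \emph{brick} is a module whose endomorphism ring is a division ring. The set $\cB$ of isomorphism classes of bricks is finite \cite{DIJ}. We write $\ell(S)$ for the length of $S$, and $S\perp T$ if $\Hom(S,T)=0=\Hom(T,S)$.

A \emph{semibrick} is a set $\sigma$ of pairwise orthogonal bricks. The modules filtered by members of $\sigma$ form a wide subcategory $\Filt\sigma$ whose simple objects are the members of $\sigma$ \cite{R1}. We call composition factors in this category \emph{factors}. A brick of $\Filt\sigma$ which is not in $\sigma$ has at least two nonisomorphic factors, since otherwise it would have a nonzero noninvertible endomorphism.

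We use the following known facts. See \cite[Sections 3, 4]{DIRRT}, \cite{AP}, \cite{As}.
\begin{enumerate}
\item[(T1)] $\Filt\sigma$ is equivalent to the module category of a $\tau$-tilting finite algebra. So the next three facts apply to it too.
\item[(T2)] The torsion classes form a finite lattice $\tors\Lambda$. If $\cV$ covers $\cU$, there is exactly one brick in $\cV\cap\cU^\perp$, called the \emph{label} of the cover.
\item[(T3)] If $S\perp T$, then $\tors\Filt(S,T)$ is a \emph{polygon}: the union of two maximal chains, its \emph{sides}, which meet only at their ends. If $\cV\ne\cV'$ cover $\cU$ with labels $S,T$, then $S\perp T$, and the interval $[\cU,\cV\vee\cV']$ is isomorphic, with its labels, to $\tors\Filt(S,T)$.
\item[(T4)] Sending a torsion class to the set of labels of its lower covers is a bijection from $\tors\Lambda$ to the set of semibricks.
\end{enumerate}
We read chains from bottom to top. A \emph{move of type $\{S,T\}$} replaces, in a chain, one side of an interval as in (T3) by the other side.

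\begin{lem}\label{lem:chains}
(a) The labels $B_1,\dots,B_m$ of a maximal chain of $\tors\Lambda$ satisfy $\Hom(B_i,B_j)=0$ for $i<j$. Each simple module occurs exactly once among them.

(b) If $S\perp T$, then $\{S,T\}$ is the only semibrick with two elements in $\Filt(S,T)$. The sides of the polygon have labels $S,E_1,\dots,E_p,T$ and $T,E'_1,\dots,E'_q,S$. Each \emph{interior label} $E_i$ or $E_j'$ has both $S$ and $T$ as factors.

(c) Any two maximal chains of an interval are connected by moves in that interval.
\end{lem}

\begin{proof}
(a) The vanishing follows from (T2). A simple module is the label of the step at which it enters the chain.

(b) Only the top of a polygon has two lower covers. So, by (T4), there is only one semibrick with two elements, and it labels the top two edges. The atoms are $\Filt S$ and $\Filt T$. The rest follows from (a).

(c) If the chains have the same first step, use induction on the size of the interval. If their first steps $\cV,\cV'$ differ, then by induction they are connected to two chains which run along the sides of the polygon with top $\cV\vee\cV'$ and agree above it.
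\end{proof}

\subsection{Presentation}

For $S\perp T$, let $u_{ST}=x_Sx_{E_1}\cdots x_{E_p}x_T$ be the word of the side which begins with $S$.

\begin{defn}[\cite{ITW}, \cite{HI}]\label{def:G}
The \emph{picture group} is
\[
G(\Lambda)=\langle\, x_S,\ S\in\cB \mid u_{ST}=u_{TS}\text{ for }S\perp T\,\rangle .
\]
\end{defn}

Reading chains in the other direction gives an isomorphic group, by inverting the generators. For a valued Dynkin quiver this is the group $G_0(Q)$ of \cite[Theorem 2.2.1]{ITW}.

\subsection{Admissible sets}

Fix a total order on $\cB$ in which shorter bricks come first.

\begin{defn}
Let $\cD\subseteq\cC\subseteq\cB$. We call $\cD$ \emph{saturated in} $\cC$ if $\cC\cap\Filt\sigma\subseteq\cD$ for every semibrick $\sigma\subseteq\cD$. We call $\cC$ \emph{admissible} if it is saturated in some initial segment of $\cB$.

For admissible $\cC$, the group $G(\cC)$ has generators $x_S$ for $S\in\cC$. Its relations are $u_{ST}=u_{TS}$ for $S\perp T$ in $\cC$, with the letters outside $\cC$ deleted.
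\end{defn}

Thus $G(\cB)=G(\Lambda)$. When $\cC\neq\emptyset$ we always write $\omega$ for its largest element. We put
\[
\cC_\omega=\{T\in\cC\mid T\perp\omega\},\qquad \ov\cD=\cD\setminus\{\omega\}\quad\text{for }\cD\subseteq\cC .
\]

\begin{lem}\label{lem:adm}
Let $\cC$ be admissible and let $\cD$ be saturated in $\cC$.
\begin{enumerate}
\item[(a)] $\cD$ is admissible, and inclusion induces a homomorphism $G(\cD)\to G(\cC)$. Intersections of saturated subsets are saturated.
\item[(b)] $\ov\cC$ is admissible and $\ov\cD$ is saturated in it. The element $x_\omega$ commutes with $x_T$ for $T\in\cC_\omega$, and $G(\ov\cC)$ is obtained from $G(\cC)$ by setting $x_\omega=1$.
\item[(c)] $\cC_\omega$ and $\cC_\omega\cup\{\omega\}$ are saturated in $\cC$.
\item[(d)] If $S$ is the smallest element of $\cC\setminus\cD$, then $\cC\setminus\{S\}$ is saturated in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
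Part (a) is immediate. The set $\ov\cC$ is saturated in the set of bricks smaller than $\omega$. The interior labels for a pair $\{\omega,T\}$ are longer than $\omega$, so they are deleted. This gives (b). The modules orthogonal to $\omega$ are closed under extensions, and a brick other than $\omega$ with $\omega$ as a factor is longer than $\omega$. This gives (c). For (d), suppose that $S\in\Filt\sigma$ with $\sigma\subseteq\cC\setminus\{S\}$. The factors of $S$ are shorter than $S$, so they lie in $\cD$. Then $S\in\cD$, a contradiction.
\end{proof}

\begin{summ}
The picture group belongs to a family of groups $G(\cC)$. This family is stable under killing the largest generator and under passing to a saturated subset.
\end{summ}

\section{Magnus algebra $R(\cC)$}\label{sec2}

In this section $\cC$ is an admissible set. We find a basis for the completed group algebra of $G(\cC)$.

\subsection{Weights}

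Let $F$ be the algebra of power series over $\QQ$ in noncommuting variables $X_S$, $S\in\cC$. Put $x_S=1+X_S$, and put $X_E=0$ for $E\notin\cC$. Let $\rho_{ST}=u_{ST}-u_{TS}\in F$.

\begin{defn}
The \emph{Magnus algebra} $R(\cC)$ is the quotient of $F$ by the closed ideal generated by the $\rho_{ST}$ for $S\perp T$ in $\cC$.
\end{defn}

This is the completion of $\QQ[G(\cC)]$ at its augmentation ideal. In complete spaces we understand spans, bases, ideals and generation in the topological sense.

Give $X_S$ the \emph{weight} $w(S)=\ell(S)^2$, and extend $w$ additively to monomials. If $E\notin\sigma$ is a brick of $\Filt\sigma$, then
\begin{equation}\label{eq:super}
w(E)>\sum w(S),\qquad\text{the sum over the distinct factors $S$ of $E$.}
\end{equation}
So the \emph{leading term} of $\rho_{ST}$, meaning its part of lowest weight, is
\[
r_{ST}=[X_S,X_T]=X_SX_T-X_TX_S .
\]
Let $A(\cC)$ be the quotient of the free algebra on the $X_S$ by these commutators. It has a basis of \emph{traces}, that is, classes of monomials under exchanges of adjacent orthogonal letters. For each trace in the letters $\cB$ we choose one monomial representing it, and call this monomial \emph{standard}.

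Let $I_d\subseteq F$ be the set of convergent linear combinations of elements $a\rho_{ST}b$, where $a,b$ are monomials and $w(a)+w(S)+w(T)+w(b)\ge d$.

\subsection{Wide subcategories of rank three}

\begin{lem}\label{lem:jacobi}
Let $\{S_1,S_2,S_3\}\subseteq\cC$ be a semibrick and let $d=\sum w(S_i)$. Then, writing $i$ for $S_i$,
\[
[\rho_{12},X_3]+[\rho_{23},X_1]+[\rho_{31},X_2]\in I_{d+1}.
\]
\end{lem}

\begin{proof}
Let $\cW=\Filt(S_1,S_2,S_3)$. It suffices to prove the lemma with all bricks of $\cW$ as letters. Indeed, let $\cC$ be saturated in the initial segment $\mathcal I$. The bricks of $\cW$ outside $\cC$ lie outside $\mathcal I$. If $E\perp E'$ and $E\notin\mathcal I$, then the interior labels are also outside $\mathcal I$. So $\rho_{EE'}$ becomes zero when these variables are set to zero.

For a maximal chain $c$ of $\tors\cW$, let $m(c)$ be the product of the $x_B$ over its labels $B$. A move of type $\{E,E'\}$ changes $m(c)$ by $\pm p\rho_{EE'}q$, where $p$ and $q$ come from the labels below and above the polygon. We work modulo $I_{d+1}$. There are two cases.

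Case 1: $E,E'$ are not both simple in $\cW$. By Lemma \ref{lem:chains}(b) they do not both lie in any $\Filt(S_i,S_j)$. So each $S_i$ is a factor of $E$ or $E'$, and $w(E)+w(E')>d$ by \eqref{eq:super}. Thus $p\rho_{EE'}q\equiv0$. The move does not change the order in which $S_1,S_2,S_3$ occur in the chain.

Case 2: $\{E,E'\}=\{S_i,S_j\}$. The move exchanges $S_i$ and $S_j$ in this order. The third simple object $S_k$ occurs once in $p$ or $q$. Let $B$ be any other label in $p$ or $q$. If $B$ were in $\Filt(S_i,S_j)$, it would have a nonzero map to, and a nonzero map from, a member of $\{S_i,S_j\}$. This contradicts Lemma \ref{lem:chains}(a). So $S_k$ is a factor of $B$, and $w(B)>w(S_k)$. Thus $p\rho_{ij}q$ is congruent to $x_k\rho_{ij}$ or to $\rho_{ij}x_k$, according as $S_k$ is below or above the polygon.

For $i\ne j$, let $c_{ij}$ be a maximal chain which begins with the side $S_i,\dots,S_j$ of the polygon $[0,\Filt(S_i,S_j)]$. Choose $c_{ij}$ and $c_{ji}$ to agree above this polygon. With $k$ the third index, Case 2 gives
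\[
m(c_{ij})-m(c_{ji})\equiv\rho_{ij}x_k .
\]
The chains $c_{ji}$ and $c_{jk}$ are connected by moves above $\Filt S_j$. During these moves $S_j$ remains the first label, and the order of the other two simple objects goes from $S_i,S_k$ to $S_k,S_i$. So the moves of type $\{S_i,S_k\}$ have signed count one, and
\[
m(c_{ji})-m(c_{jk})\equiv x_j\rho_{ik}=-x_j\rho_{ki}.
\]
Add both congruences over the three cyclic permutations $(i,j,k)$ of $(1,2,3)$. The left sides cancel, and the right sides give the stated element.
\end{proof}

\subsection{Basis}

\begin{thm}\label{thm:basis}
The associated graded algebra of $R(\cC)$ for the weight filtration is $A(\cC)$. The standard monomials with letters in $\cC$ form a basis of $R(\cC)$.
\end{thm}

\begin{proof}
We claim that, if $f\in I_d$ has zero component of weight $d$, then $f\in I_{d+1}$.

Form the finite graph whose vertices are the monomials of weight $d$, with an edge joining $aX_SX_Tb$ to $aX_TX_Sb$ whenever $S\perp T$. The coefficients of the terms $a\rho_{ST}b$ of weight $d$ in an expression for $f$ give a $1$-chain in this graph. By hypothesis it is a cycle.

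The cycles are spanned by squares, coming from two disjoint exchanges, and hexagons, coming from three adjacent pairwise orthogonal letters. To see this, note that a component of the graph is the set of linear extensions of a poset, namely the poset of occurrences of letters in a trace. Fix one linear extension and count inversions relative to it. Any other vertex has a descending edge. Any two descending edges at a vertex span a square or hexagon in which this vertex is highest. So every loop can be pushed down to the fixed vertex.

A square corresponds to an element
\[
a\rho_{ST}\,b\,r_{S'T'}c-a\,r_{ST}\,b\rho_{S'T'}c
=a\rho_{ST}\,b(r_{S'T'}-\rho_{S'T'})c-a(r_{ST}-\rho_{ST})b\rho_{S'T'}c ,
\]
which lies in $I_{d+1}$. A hexagon corresponds to an element of $I_{d+1}$ by Lemma \ref{lem:jacobi}. This proves the claim.

Now take $0\neq f\in I_0$, and take $d$ maximal with $f\in I_d$. By the claim, the leading term of $f$ has weight $d$. So it lies in the ideal generated by the $r_{ST}$. Hence the leading terms of the defining ideal of $R(\cC)$ span exactly this ideal.
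\end{proof}

\begin{cor}\label{cor:sub}
If $\cD$ is saturated in $\cC$, then $R(\cD)\to R(\cC)$ is injective. Its image is spanned by the standard monomials with letters in $\cD$. In particular $R(\cD_1)\cap R(\cD_2)=R(\cD_1\cap\cD_2)$. The quotient map $R(\cC)\to R(\ov\cC)$ induces the map $A(\cC)\to A(\ov\cC)$ which kills $X_\omega$.\qed
\end{cor}

\begin{summ}
With respect to the weights $\ell(S)^2$, the completed group algebra of a picture group is a flat deformation of a partially commutative algebra.
\end{summ}

\section{Completed picture group $\hG(\cC)$}\label{sec3}

We keep the admissible set $\cC$ and write $R=R(\cC)$, $A=A(\cC)$. All subsets $\cD,\cD_s,\cE$ in this section are saturated in $\cC$.

\subsection{Lie algebra}

The algebra $R$ is a complete Hopf algebra in which the $x_S$ are group-like. Let $\hG=\hG(\cC)$ be its group of group-like elements, and let $\fg=\fg(\cC)$ be its Lie algebra of primitive elements. The exponential is a bijection $\fg\to\hG$, and $\hG$ is the Malcev completion of $G(\cC)$ \cite[Appendix A]{Q2}.

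Let $L=L(\cC)$ be the Lie algebra with generators $X_S$ and relations $[X_S,X_T]=0$ for $S\perp T$. Its enveloping algebra is $A$. It is graded by the number of occurrences of each letter, and $L(\cD)$ is the sum of the components supported in $\cD$. We have
\[
\gr\fg=L .
\]
Indeed, $\gr\fg$ contains $X_S$, the leading term of $\log x_S$, and it consists of primitive elements of $A$. So, for $1\ne g\in\hG$, the leading term of $g-1$ lies in $L$.

By Corollary \ref{cor:sub}, $\hG(\cD)=\hG\cap R(\cD)$. Hence $\hG(\cD_1)\cap\hG(\cD_2)=\hG(\cD_1\cap\cD_2)$.

\subsection{Cosets}

Fix $\cE$, and let $\fm(\cE)$ be the augmentation ideal of $R(\cE)$. Put $V=R/R\,\fm(\cE)$. Write $[g]$ for the class of $g$ in $V$, and $V(\cD)$ for the image of $R(\cD)$. Call a monomial \emph{reduced} if no monomial in its trace ends with a letter of $\cE$.

\begin{lem}\label{lem:cosets}
(a) The reduced standard monomials form a basis of $V$. Those with letters in $\cD$ form a basis of $V(\cD)$. In particular $V(\cD_1)\cap V(\cD_2)=V(\cD_1\cap\cD_2)$.

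(b) For $g\in\hG$, we have $[g]\in V(\cD)$ if and only if $g\in\hG(\cD)\hG(\cE)$.

(c) Let $g_1,\dots,g_k\in\hG$ lie in distinct left cosets of $\hG(\cE)$, and let $\cD_1,\cD_2$ be given. There are continuous linear forms $f_j$ on $V$ with $f_j[g_i]=\delta_{ij}$, such that $f_j$ vanishes on $V(\cD_s)$ whenever $[g_j]\notin V(\cD_s)$.
\end{lem}

\begin{proof}
(a) Every trace is uniquely a reduced trace times a trace in the letters $\cE$. So $R$ has a basis of products $mm'$, where $m$ is a reduced standard monomial and $m'$ is a standard monomial in $\cE$. Those with $m'\neq1$ span $R\,\fm(\cE)$. Those with all letters in $\cD$ span $R(\cD)$.

(b) One direction is clear. Suppose that $[g]\in V(\cD)$. Write $g=hze$ with $h\in\hG(\cD)$, $e\in\hG(\cE)$ and $z\in\hG$; to begin with, $h=e=1$. Then $[z]\in V(\cD)$. If $z\neq1$, the basis just described shows that the leading term $z_0\in L$ of $z-1$ lies in $A(\cD)+A\,L(\cE)$. So each component of $z_0$ which is not supported in $\cD$ lies in $L\cap A\,L(\cE)$. This intersection is $L(\cE)$ by the Poincar\'e--Birkhoff--Witt theorem. Thus $z_0\in L(\cD)+L(\cE)$. We can therefore correct $h$ and $e$, by terms of at least the weight of $z_0$, so as to raise the weight of $z-1$. Repeating this and passing to the limit gives $z=1$.

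(c) Regard continuous linear forms on $V$ as functions on $\hG$. They are closed under products, since $R\,\fm(\cE)$ is a coideal. Such a form vanishes on $V(\cD)$ if and only if it vanishes on $\hG(\cD)$. By (b) with $\cD=\emptyset$, the vectors $[g_i]$ are distinct. They have augmentation $1$, so no two are proportional.

For each $i\neq j$, choose a form which is $0$ at $g_i$ and $1$ at $g_j$. For each $s$ with $[g_j]\notin V(\cD_s)$, choose a form which is $0$ on $V(\cD_s)$ and $1$ at $g_j$. Let $f_j$ be the product of these forms.
\end{proof}

\subsection{Killing the largest brick}\label{ss:kernel}

Suppose that $\cC\neq\emptyset$. Write $g\mapsto\bar g$ for the map $\hG\to\hG(\ov\cC)$. It is surjective, since $L\to L(\ov\cC)$ is. Let $\hN=\exp\fn$ be its kernel. In this subsection we apply Lemma \ref{lem:cosets} to $\ov\cC$ and its saturated subset $\cC_\omega$. Thus
\[
V=R(\ov\cC)/R(\ov\cC)\,\fm(\cC_\omega).
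\]

\begin{lem}\label{lem:freeLie}
The Lie algebra $\fn$ is free pronilpotent. There is an isomorphism $V\cong\fn/[\fn,\fn]$ which sends $[\bar g]$ to the class of $g(\log x_\omega)g^{-1}$.
\end{lem}

\begin{proof}
The Lie algebra $\gr\fn$ is the kernel of $L\to L(\ov\cC)$. This kernel is free on the module $M=A(\ov\cC)/A(\ov\cC)L(\cC_\omega)$, by the map $a\mapsto\ad(a)X_\omega$. This is the elimination theorem of \cite{DK1}. To check it, observe that $X_\omega\mapsto1\in M$ defines a map $L\to\mathrm{Lie}(M)\rtimes L(\ov\cC)$, and that the formula just given defines its inverse.

Conjugation makes $\fn$ an $R$-module. Apply the reduced standard monomials to $\log x_\omega$. The leading terms of the resulting elements freely generate $\gr\fn$, so these elements freely generate $\fn$. The action on $\fn/[\fn,\fn]$ factors through $R(\ov\cC)$, and $\fm(\cC_\omega)$ kills $\log x_\omega$ by Lemma \ref{lem:adm}(b). So we get a map $V\to\fn/[\fn,\fn]$, and it takes a basis to a basis.
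\end{proof}

Let $\Phi$ be the free group on $z_1,\dots,z_k$. For $P\subseteq\{1,\dots,k\}$, let $\Phi(P)$ be the subgroup generated by the $z_j$ with $j\in P$. Hats denote Malcev completions. Recall that $\Phi\to\widehat\Phi$ is injective \cite{Ma}.

\begin{lem}\label{lem:retract}
Let $g_1,\dots,g_k\in\hG$ be such that the $\bar g_j$ lie in distinct left cosets of $\hG(\cC_\omega)$. For $s=1,2$, put
\[
P_s=\{j\mid \omega\in\cD_s\text{ and }[\bar g_j]\in V(\ov{\cD_s})\},
\]
and assume that $g_j\in\hG(\cD_s)$ for all $j\in P_s$. Then there is a homomorphism $r:\hN\to\widehat\Phi$ with
\[
r(g_jx_\omega g_j^{-1})=z_j,\qquad r\big(\hN\cap\hG(\cD_s)\big)\subseteq\widehat\Phi(P_s).
\]
\end{lem}

\begin{proof}
Put $\cD_0=\cD_1\cap\cD_2$. For $s=0,1,2$, let $\fn_s=\fn\cap\fg(\cD_s)$, and let $V_s$ be its image in $V$. If $\omega\notin\cD_s$, then $\fn_s=0$. If $\omega\in\cD_s$, then Lemma \ref{lem:freeLie} for $\cD_s$ and Lemma \ref{lem:cosets}(a) show that $V_s=V(\ov{\cD_s})$ and that $\fn_s/[\fn_s,\fn_s]\to V_s$ is an isomorphism. In all cases $V_1\cap V_2=V_0$.

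Take the forms $f_j$ of Lemma \ref{lem:cosets}(c), and let $V'$ be the intersection of their kernels. Then
\[
V=V'\oplus\bigoplus_{j}\QQ[\bar g_j],\qquad V_s=(V'\cap V_s)\oplus\bigoplus_{j\in P_s}\QQ[\bar g_j]\quad(s=1,2).
\]
We choose a continuous linear section $\theta$ of $\fn\to V$. This can be done in stages, since in a product of finite dimensional spaces every closed subspace has a closed complement, and sums of two closed subspaces are closed. First define $\theta$ on $V'\cap V_0$, with values in $\fn_0$. Extend it to $V'\cap V_s$, with values in $\fn_s$, for $s=1,2$. Then extend it to $V'$. Finally put $\theta[\bar g_j]=g_j(\log x_\omega)g_j^{-1}$.

By the hypothesis on the $g_j$, we have $\theta(V_s)\subseteq\fn_s$. So $\fn_s$ is generated by $\theta(V_s)$. A free pronilpotent Lie algebra is free on the image of any continuous section of its abelianization. So we may define $r$ on $\fn$ by sending $\theta(V')$ to $0$ and $\theta[\bar g_j]$ to $\log z_j$.
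\end{proof}

\begin{summ}
In the completed group, the kernel obtained by killing $x_\omega$ is free. Conjugates of $x_\omega$ coming from distinct cosets of $\hG(\cC_\omega)$ are independent in this kernel.
\end{summ}

\section{Embedding of $G(\cC)$ in $\hG(\cC)$}\label{sec4}

We now return to the discrete groups. For $\cC\ne\emptyset$ we write $G=G(\cC)$ and $\ov G=G(\ov\cC)$, and we let $N$ be the kernel of $G\to\ov G$.

\subsection{Inductive statement}

\begin{thm}\label{thm:induct}
Let $\cC$ be admissible.
\begin{enumerate}
\item[(A)] The map $G(\cC)\to\hG(\cC)$ is injective.
\item[(B)] If $\cD_1,\cD_2$ are saturated in $\cC$, then
\[
G(\cC)\cap\hG(\cD_1)\hG(\cD_2)=G(\cD_1)G(\cD_2).
\]
\item[(C)] If $\cC\neq\emptyset$, then $N$ is free on elements $b_\gamma=g_\gamma x_\omega g_\gamma^{-1}$, one for each coset $\gamma\in\ov G/G(\cC_\omega)$, where $\bar g_\gamma\in\gamma$. The $g_\gamma$ can be chosen so that $g_\gamma\in G(\cD)$ whenever $\cD$ is saturated in $\cC$, $\omega\in\cD$, and $\gamma$ meets $G(\ov\cD)$.
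\end{enumerate}
\end{thm}

The proof is by induction on $|\cC|$, the empty set being trivial. So we assume (A), (B) and (C) for all smaller admissible sets. By (A) and Corollary \ref{cor:sub}, $G(\cD)$ is then a subgroup of $G$ for every proper saturated subset $\cD$.

We record two consequences of (B) for $\ov\cC$. Let $\cD_1,\cD_2,\cE$ be saturated in $\ov\cC$. In $\ov G$ we have
\begin{align}
G(\cD_1)\cap G(\cD_2)&=G(\cD_1\cap\cD_2),\label{eq:int}\\
G(\cD_1)G(\cE)\cap G(\cD_2)G(\cE)&=G(\cD_1\cap\cD_2)G(\cE).\label{eq:dist}
\end{align}
Indeed, the second equality holds for the completed groups by Lemma \ref{lem:cosets}(a),(b), and it descends to $\ov G$ by (B). The first is the case $\cE=\emptyset$.

\subsection{Free kernel}

\begin{proof}[Proof of (C)]
If $\cC=\cC_\omega\cup\{\omega\}$, then $G=G(\cC_\omega)\times\langle x_\omega\rangle$. There is one coset $\gamma$, and we take $g_\gamma=1$.

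Otherwise, let $S$ be the smallest element of $\cC$ outside $\cC_\omega\cup\{\omega\}$. By Lemma \ref{lem:adm}(c),(d), the set $\cC\setminus\{S\}$ is saturated. Put
\[
t=x_S,\qquad Y=G(\cC\setminus\{S\})\subseteq G,\qquad \ov Y=G(\ov\cC\setminus\{S\})\subseteq\ov G .
\]

Step 1: HNN decompositions. The letter $t$ occurs only in the relations for the pairs $\{S,T\}$. These have the form $t\,a_T\,t^{-1}=a'_T$ with $a_T,a_T'\in Y$. Let $Z\subseteq Y$ be generated by the $a_T$. Since $Y$ is a subgroup of $G$, conjugation by $t$ is an isomorphism from $Z$ to the subgroup generated by the $a'_T$. So $G$ is an HNN extension of $Y$ along $Z$. Since $S$ is not orthogonal to $\omega$, the same bricks $T$ occur for $\ov\cC$. So $\ov G$ is an HNN extension of $\ov Y$ along the image of $Z$.

Step 2: $Z\cap N=1$. Suppose that $1\neq a\in Z\cap N$. By (A) for $\cC\setminus\{S\}$, the element $a-1$ has a nonzero leading term $a_0\in A(\cC\setminus\{S\})$. Since $\bar a=1$, every trace in $a_0$ contains $X_\omega$. In the traces of $X_Sa_0$ the letter $X_S$ precedes every $X_\omega$, and in those of $a_0X_S$ it follows every $X_\omega$. These letters cannot be exchanged. So $[X_S,a_0]\neq0$, and this is the leading term of $tat^{-1}a^{-1}-1$. But $tat^{-1}a^{-1}$ lies in $Y$, so this leading term cannot involve $X_S$. This is a contradiction.

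By Steps 1 and 2, $N$ acts on the Bass--Serre tree of $G$ with trivial edge stabilizers, and the quotient is the Bass--Serre tree of $\ov G$. The vertices of the latter are the cosets $v\in\ov G/\ov Y$. Let $v_0=\ov Y$. Suppose that we choose $g_v\in G$ with $\bar g_vv_0=v$, so that $g_uY$ and $g_vY$ are adjacent whenever $u$ and $v$ are. Then, by \cite[I.4]{Se}, $N$ is the free product
\begin{equation}\label{eq:freeprod}
N=\mathop{\ast}_{v}\ g_v\,(N\cap Y)\,g_v^{-1}.
\end{equation}

Step 3: choice of the $g_v$. By \eqref{eq:dist}, for each $v$ there is a smallest saturated subset $\cD_v$ of $\cC$ such that $\omega\in\cD_v$ and $v\in G(\ov{\cD_v})v_0$. We choose $g_v\in G(\cD_v)$ by induction on the distance from $v_0$, starting with $g_{v_0}=1$.

Let $v\neq v_0$, let $u$ be its neighbor towards $v_0$, and put $H=G(\ov{\cD_v})$. Then $S\in\cD_v$, and $H$ is generated by $t$ and elements of $\ov Y$. So the $H$-translates of the edge from $v_0$ to $tv_0$ form a subtree with vertex set $Hv_0$. This subtree contains $v_0$ and $v$, hence also $u$. Therefore $\cD_u\subseteq\cD_v$ and $g_u\in G(\cD_v)$.

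Now $\bar g_u^{-1}v$ is a neighbor of $v_0$ in this subtree. So it equals $ht^{\pm1}v_0$ for some $h\in H\cap\ov Y$. By \eqref{eq:int}, $h=\bar y$ for some $y\in G(\cD_v\setminus\{S\})$. Put $g_v=g_u\,y\,t^{\pm1}$.

Step 4: the basis. The group $N\cap Y$ is the kernel of $Y\to\ov Y$. By (C) for $\cC\setminus\{S\}$, it is free on elements $g_\delta x_\omega g_\delta^{-1}$ with $\delta\in\ov Y/G(\cC_\omega)$. Each $\gamma\in\ov G/G(\cC_\omega)$ is uniquely of the form $\bar g_v\delta$. Put $g_\gamma=g_vg_\delta$. By \eqref{eq:freeprod}, the $b_\gamma$ form a basis of $N$.

Suppose that $\omega\in\cD$ and that $\gamma$ contains $h\in G(\ov\cD)$. Then $v=hv_0$, so $g_v\in G(\cD)$. The coset $\delta$ contains $\bar g_v^{-1}h$, which lies in $G(\ov\cD)\cap\ov Y=G(\ov\cD\setminus\{S\})$. So $g_\delta\in G(\cD\setminus\{S\})$ by induction, and $g_\gamma\in G(\cD)$.
\end{proof}

\subsection{Comparison of the two kernels}

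\begin{proof}[Proof of (A) and (B)]
Fix saturated subsets $\cD_1,\cD_2$ and distinct cosets $\gamma_1,\dots,\gamma_k$. We check that Lemma \ref{lem:retract} applies to $g_j=g_{\gamma_j}$. By (B) for $\ov\cC$, we have $\ov G\cap\hG(\cC_\omega)=G(\cC_\omega)$. So the $\bar g_j$ lie in distinct cosets of $\hG(\cC_\omega)$. If $j\in P_s$, then Lemma \ref{lem:cosets}(b) and (B) for $\ov\cC$ give $\bar g_j\in G(\ov{\cD_s})G(\cC_\omega)$. So $g_j\in G(\cD_s)$ by (C).

We thus obtain $r:\hN\to\widehat\Phi$. By (C), the composite $N\to\hN\to\widehat\Phi$ maps $\langle b_{\gamma_1},\dots,b_{\gamma_k}\rangle$ isomorphically onto $\Phi$. Every element of $N$ lies in such a subgroup, so $N\to\hN$ is injective. Together with (A) for $\ov\cC$, this proves (A).

For (B), let $g\in G\cap\hG(\cD_1)\hG(\cD_2)$. By (B) for $\ov\cC$, we may multiply $g$ on the left by an element of $G(\cD_1)$, and on the right by an element of $G(\cD_2)$, to arrange that $g\in N$. Write $g=h_1h_2$ with $h_s\in\hG(\cD_s)$. Then $\bar h_1=\bar h_2^{-1}$ lies in $\hG(\ov{\cD_1}\cap\ov{\cD_2})$. Lift this element to $h\in\hG(\cD_1\cap\cD_2)$, and replace $h_1,h_2$ by $h_1h^{-1},hh_2$. Now $h_s\in\hN\cap\hG(\cD_s)$.

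Choose the $\gamma_j$ so that $g$ is a word in the $b_{\gamma_j}$. Then $z=r(g)$ lies in $\Phi$ and in $\widehat\Phi(P_1)\widehat\Phi(P_2)$. Let $\pi_P$ be the retraction which kills the $z_j$ with $j\notin P$. Every $z\in\widehat\Phi(P_1)\widehat\Phi(P_2)$ satisfies
\[
z=\pi_{P_1}(z)\ \pi_{P_1\cap P_2}(z)^{-1}\ \pi_{P_2}(z),
\]
as one sees by applying the three retractions to a factorization of $z$. Hence $z\in\Phi(P_1)\Phi(P_2)$. Since $b_{\gamma_j}\in G(\cD_s)$ for $j\in P_s$, we conclude that $g\in G(\cD_1)G(\cD_2)$.
\end{proof}

This completes the proof of Theorem \ref{thm:induct}. For a wide subcategory $\cW$, write $G(\cW)$ for its picture group.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a $\tau$-tilting finite algebra with $m$ bricks.
\begin{enumerate}
\item The map $x_S\mapsto1+X_S$ embeds $G(\Lambda)$ in the group of units of $R(\cB)$. The group $G(\Lambda)$ is residually torsion-free nilpotent.
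\item There are normal subgroups $G(\Lambda)=N_0\supset N_1\supset\dots\supset N_m=1$ such that each $N_{i-1}/N_i$ is free.
\item For every wide subcategory $\cW$, the map $G(\cW)\to G(\Lambda)$ is injective. Each element outside $G(\cW)$ remains outside its image in some torsion-free nilpotent quotient of $G(\Lambda)$. Also $G(\cW)\cap G(\cW')=G(\cW\cap\cW')$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The embedding is (A). Modulo the terms of weight $\ge d$, the image is a group of unipotent elements of a finite dimensional $\QQ$-algebra. So it is torsion-free nilpotent.

(2) Let $N_i$ be the kernel of the map to the group of the first $i$ bricks, and apply (C).

(3) The bricks of $\cW$ form a saturated set $\cD$ with $G(\cD)=G(\cW)$. This group injects by (A) and Corollary \ref{cor:sub}. By (B), $G(\Lambda)\cap R(\cD)=G(\cD)$. The remaining statements follow, since $R(\cD)$ is closed and $R(\cD)\cap R(\cD')=R(\cD\cap\cD')$.
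\end{proof}

Finitely generated torsion-free nilpotent groups are bi-orderable, and they are residually finite $p$-groups for every prime $p$ \cite{Gr}. This gives:

\begin{cor}
The picture group of a $\tau$-tilting finite algebra is bi-orderable and is residually a finite $p$-group for every prime $p$. In particular it is torsion-free and Hopfian, and it has solvable word problem.\qed
\end{cor}

\begin{summ}
Picture groups embed in their Magnus algebras. They are built from free groups by one extension for each brick.
\end{summ}

\section{Dynkin quivers}\label{sec5}

In this section $Q$ is a disjoint union of quivers of types $A$, $D$, $E$, and $G(Q)=G(KQ)$. The bricks are the indecomposable modules $M_\alpha$, where $\alpha$ is a positive root, and $\ell(M_\alpha)$ is the height of $\alpha$. We identify $M_\alpha$ with $\alpha$. For $\alpha\perp\beta$ the relation is $x_\alpha x_\beta=x_\beta x_\alpha$ if there are no extensions, and
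\[
x_\alpha x_\beta=x_\beta x_{\alpha+\beta}x_\alpha\qquad\text{if }\Ext^1(M_\beta,M_\alpha)\ne0 .
\]

\subsection{Lower central series}

Let $\fu(Q)$ be the Lie algebra over $\QQ$ with generators $e_\alpha$ of degree $\ell(\alpha)$ and one relation for each orthogonal pair. The relation is $[e_\alpha,e_\beta]=0$ in the first case above, and $[e_\alpha,e_\beta]=e_{\alpha+\beta}$ in the second. Let $\Gamma_k$ be the lower central series of $G(Q)$, and let $\phi_k$ be the rank of $\Gamma_k/\Gamma_{k+1}$.

\begin{thm}\label{thm:lcs}
We have $\bigoplus_k(\Gamma_k/\Gamma_{k+1})\otimes\QQ\cong\fu(Q)$ as graded Lie algebras. The standard monomials in the $e_\alpha$ form a basis of the enveloping algebra of $\fu(Q)$. Moreover
\[
\prod_{k\ge1}(1-t^k)^{\phi_k}=\sum_{\sigma}(-1)^{|\sigma|}\,t^{\sum_{S\in\sigma}\ell(S)},
\]
where $\sigma$ runs over all semibricks.
\end{thm}

\begin{proof}
Give $X_\alpha$ the degree $\ell(\alpha)$, and let $R^k\subseteq R(\cB)$ be spanned by the monomials of degree $\geq k$. The relations rewrite any monomial as the standard monomial of its trace, plus monomials of larger weight and no smaller degree. So, by Theorem \ref{thm:basis}, the standard monomials form a basis of $\bigoplus R^k/R^{k+1}$. The terms of lowest degree in the $\rho_{\alpha\beta}$ are the relations of $\fu(Q)$. So the enveloping algebra $U\fu(Q)$ maps onto $\bigoplus R^k/R^{k+1}$. The same rewriting shows that the standard monomials span $U\fu(Q)$. Hence this map is an isomorphism.

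By Schofield induction \cite{R2}, every nonsimple $M_\gamma$ is a nonsimple object of $\Filt(M_\alpha,M_\beta)$ for some $\alpha\perp\beta$. Then $\gamma=\alpha+\beta$ and, after ordering the pair, $x_\gamma=(x_\alpha,x_\beta)$. By induction $x_\gamma\in\Gamma_{\ell(\gamma)}$, and $\fu(Q)$ is generated in degree one. It follows that $R^k$ is the $k$-th power of the augmentation ideal. By Quillen's theorem \cite{Q1}, $\bigoplus R^k/R^{k+1}$ is the enveloping algebra of $\bigoplus(\Gamma_k/\Gamma_{k+1})\otimes\QQ$. Taking the Lie subalgebra generated in degree one gives the first statement.

The left side of the formula is the inverse of the Hilbert series of $U\fu(Q)$. The right side is the inverse of the generating series of traces \cite{CF}.
\end{proof}

\begin{eg}
In type $A_3$ the right side is $1-3t+t^2+t^4$. So $\phi_1,\dots,\phi_4$ are $3,2,5,9$.
\end{eg}

\subsection{Dependence on the orientation}

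\begin{thm}\label{thm:iso}
For simply laced Dynkin quivers $Q,Q'$, not necessarily connected, the following are equivalent.
\begin{enumerate}
\item $G(Q)\cong G(Q')$.
\item $G(Q)/\Gamma_5\cong G(Q')/\Gamma_5$.
\item $Q'$ is isomorphic to a quiver obtained from $Q$ by replacing some components by their opposites.
\end{enumerate}
\end{thm}

\begin{proof}
$(3)\Rightarrow(1)$: The group $G(Q)$ is the product of the groups of the components. Inverting all generators turns the relations for a quiver into those for its opposite. The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$: By Theorem \ref{thm:lcs}, the complex graded Lie algebras obtained from $\fu(Q)$ and $\fu(Q')$ by killing all degrees $\ge5$ are isomorphic. Each is generated by the elements $e_i$ attached to the vertices, and is graded by the root lattice. So its group of graded automorphisms is an algebraic subgroup of $GL_n(\mathbb C)$ containing the diagonal torus. Maximal tori are conjugate, so we may choose the isomorphism to respect the diagonal tori. It then sends each $e_i$ to a multiple of $e_{f(i)}$, for some bijection $f$ of the vertex sets.

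Since $[e_i,e_j]\neq0$ exactly when $i$ and $j$ are adjacent, $f$ is an isomorphism of graphs. Consider a path with vertices $i,j,k$, and let $\delta$ be the sum of the three simple roots. Then $[[e_i,e_j],e_k]=\pm e_\delta$. If the path is linearly oriented, then $M_\delta$ and the simple module $S_j$ are orthogonal and have no extensions. So $[e_j,e_\delta]=0$. Otherwise $S_j$ is a submodule or a quotient of $M_\delta$. Then $e_je_\delta$ and $e_\delta e_j$ are distinct standard monomials, so $[e_j,e_\delta]\neq0$.

Thus $f$ preserves the property that a path of length two is linearly oriented. So, given two edges with a common vertex, $f$ preserves the direction of both or of neither. This implies (3).
\end{proof}

\subsection{Quantum dilogarithms}

Let $\langle\cdot,\cdot\rangle$ be the Euler form, and put $\lambda(\alpha,\beta)=\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle$. Consider the complete algebra over $\QQ(q^{1/2})$ with basis $y^\alpha$, $\alpha\in\mathbb N^n$, and product $y^\alpha y^\beta=q^{\lambda(\alpha,\beta)/2}y^{\alpha+\beta}$. The quantum dilogarithm is
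\[
\EE(y)=\sum_{k\ge0}\frac{q^{k^2/2}\,y^k}{(q^k-1)(q^k-q)\cdots(q^k-q^{k-1})}.
\]
It satisfies the pentagon identity (see \cite{Ke}):
\begin{equation}\label{eq:pent}
uv=qvu\quad\Longrightarrow\quad\EE(u)\EE(v)=\EE(v)\,\EE(q^{-1/2}uv)\,\EE(u).
\end{equation}
Hence $x_\alpha\mapsto\EE(y^\alpha)$ defines a representation of $G(Q)$. The conjecture recorded in \cite{HI} is that every relation among the $\EE(y^\alpha)$ follows from the defining relations of $G(Q)$.

\begin{thm}\label{thm:dilog}
If some component of $Q$ has at least three vertices, then the representation $x_\alpha\mapsto\EE(y^\alpha)$ is not faithful.
\end{thm}

\begin{proof}
Choose a full subquiver of type $A_3$. It supports roots $\alpha,\beta,\gamma$ with
\[
\langle\alpha,\beta\rangle=\langle\beta,\gamma\rangle=\langle\alpha,\gamma\rangle=1,\qquad
\langle\beta,\alpha\rangle=\langle\gamma,\beta\rangle=\langle\gamma,\alpha\rangle=0 .
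\]
For $1\leftarrow2\leftarrow3$ take $100,\,110,\,111$. For $1\to2\leftarrow3$ take $110,\,111,\,100$. For $1\leftarrow2\to3$ take $100,\,111,\,110$.

No two of these roots are orthogonal. So they form a saturated set $\cD$, and $G(\cD)$ is free of rank three. It is a subgroup of $G(Q)$ by Theorem \ref{thm:induct}(A) and Corollary \ref{cor:sub}. In particular
\[
g=((x_\alpha,x_\gamma),x_\beta)\neq1 .
\]
Since $\lambda(\alpha,\gamma)=1$, identity \eqref{eq:pent} shows that $(x_\alpha,x_\gamma)$ maps to $\EE(y^{\alpha+\gamma})$. This commutes with $\EE(y^\beta)$, because $\lambda(\alpha+\gamma,\beta)=1-1=0$. So $g$ maps to $1$.
\end{proof}

\begin{rem}
The same element $g$ is killed by the map $x_\alpha\mapsto\sum_k[M_\alpha^k]$ to the completed Ringel--Hall algebra over $\mathbb F_q$. Here the first factor of a Hall product is the submodule. Indeed, $\sum_k[M_\alpha^k]=\EE(u_\alpha)$ with $u_\alpha=q^{-1/2}(q-1)[M_\alpha]$. Counting submodules gives $u_\alpha u_\beta=qu_\beta u_\alpha$, and likewise for the pairs $\beta,\gamma$ and $\alpha,\gamma$. So the same calculation applies.
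\end{rem}

The extra relation uses a pentagon identity for the vector $\alpha+\gamma$, which is not a root. We do not know whether all relations follow once square and pentagon identities are allowed for arbitrary dimension vectors. We also leave open whether the representation is faithful in type $A_2$.

\begin{summ}
The picture group of a simply laced Dynkin quiver determines each component of the quiver up to reversal of all its arrows. Its elements are separated by the Magnus algebra but, in general, not by quantum dilogarithms.
\end{summ}

\end{document}
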